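# When does a well-posed martingale problem give a Feller process?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn proved that the solution of a well-posed martingale problem for a Lévy-type operator $A:C_c^\infty\to C_\infty$ is a conservative Feller process if the symbol satisfies a linear growth condition. We replace this condition by two one-sided conditions on test functions which together are necessary and sufficient. We also prove a converse Lyapunov theorem: even with killing and explosion, the solution is Feller if and only if $AV\le V$ for some smooth $V>0$ vanishing at infinity. No ellipticity, smoothness of coefficients or core property is assumed. Finally, we give an explicit series test on the symbol which contains Kühn's theorem, and we show that it is sharp.

## 1. Setting and results

### 1.1 Setting

Let $S=\mathbb R^d\cup\{\Delta\}$ be the one-point compactification, with $|\Delta|=\infty$, and let $B_r=\{|x|\le r\}$. We regard $C_c^\infty=C_c^\infty(\mathbb R^d)$ and $C_\infty=C_\infty(\mathbb R^d)$ as spaces of continuous functions on $S$ that vanish at $\Delta$. The supremum norm is $\|\cdot\|$.

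Let $A=-q(x,D)$ have the negative definite symbol
$$q(x,\xi)=q(x,0)-ib(x)\cdot\xi+\tfrac12\xi\cdot\alpha(x)\xi+\int\big(1-e^{iy\cdot\xi}+iy\cdot\xi\,1_{|y|<1}\big)\,\nu(x,dy).$$
**Throughout we assume $A(C_c^\infty)\subset C(\mathbb R^d)$.** For $u\in C^2(\mathbb R^d)\cap C(S)$ put
$$\begin{aligned}Au(x)={}&q(x,0)\big(u(\Delta)-u(x)\big)+b(x)\cdot\nabla u(x)+\tfrac12\operatorname{tr}\big(\alpha(x)\nabla^2u(x)\big)\\&+\int\big(u(x+y)-u(x)-y\cdot\nabla u(x)1_{|y|<1}\big)\,\nu(x,dy).\end{aligned}\tag{1}$$
Then $A1=0$, and the *maximum principle* holds: $Au(x)\le0$ if $u$ attains its maximum over $S$ at $x\in\mathbb R^d$.

Let $X$ be the canonical process on $D([0,\infty),S)$, with its right-continuous filtration. Put $\tau_R=\inf\{t:|X_t|>R\}$ and $\zeta=\lim_{R\to\infty}\tau_R$. A *minimal solution* from $x\in\mathbb R^d$ is a law under which $X_0=x$, $X_t=\Delta$ for $t\ge\zeta$, and
$$u(X_{t\wedge\tau_R})-\int_0^{t\wedge\tau_R}Au(X_s)\,ds\tag{2}$$
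is a martingale for all $u\in C_c^\infty$ and $R>0$. Minimal solutions exist [GH, §3.2]. We use two hypotheses.

- **(U)** For each $x\in\mathbb R^d$ the minimal solution $P_x$ is unique.
- **(M)** $A(C_c^\infty)\subset C_\infty$.

Under (M), well-posedness of the $(A,C_c^\infty)$-martingale problem, on $\mathbb R^d$ or on $S$, implies (U); see §2.

Under (U), write $T_tf(x)=E_xf(X_t)$. We call $X$ *conservative* if $P_x(\zeta=\infty)=1$ for all $x\in\mathbb R^d$, and *Feller* if $T_tC_\infty\subset C_\infty$ for all $t$. Strong continuity then follows from right-continuity of the paths. A Feller process is *rich* if $C_c^\infty$ lies in the domain of its generator. By Dynkin's formula, a Feller solution is rich exactly when (M) holds, and its generator then extends $A|_{C_c^\infty}$.

### 1.2 Previous results

Van Casteren claimed that (M) and well-posedness imply the Feller property. This is false in general; see [K1]. Put
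$$\gamma(x)=\sup_{|\xi|\le1/|x|}|q(x,\xi)|.$$
Kühn [K1, Theorem 1.1] proved that $X$ is a conservative rich Feller process if, in addition, $q(\cdot,0)=0$ and
$$\limsup_{|x|\to\infty}\gamma(x)<\infty.\tag{G}$$
This extends her result [K2] on Lévy-driven SDEs with coefficients of linear growth.

Gradinaru and Haugomat [GH, §4] characterised the Feller property by conditions on the *solutions*, using hitting probabilities or the martingale problem on $S$.

Criens [C] proved that Lyapunov functions $V\in C_\infty$ with $AV\le cV$ suffice for $T_tf$ to vanish at infinity. His converse takes for $V$ a resolvent of the process. Such a function lies in the domain of the full generator but need not be differentiable, so necessity requires additional assumptions on the data of the martingale problem.

Exact analytic criteria are known where this regularity problem is absent: for countable Markov chains [RR, LL], and for elliptic diffusions with regular coefficients [Az, PS].

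### 1.3 New results

A *cut-off sequence* is a sequence $\chi_n\in C_c^\infty$ with $|\chi_n|\le1$ and $\chi_n\to1$ pointwise on $\mathbb R^d$. Consider the following conditions.

- **(G⁺)** For some cut-off sequence, the positive parts $(A\chi_n)^+$ are uniformly bounded and tend to $0$ pointwise.
- **(G⁻)** For some, possibly different, cut-off sequence, the same holds for the negative parts $(A\chi_n)^-$.

**Theorem 1.** *Assume (M) and (U). Then $X$ is a conservative rich Feller process if and only if (G⁺) and (G⁻) hold. More precisely:*

*(a) $X$ is conservative if and only if (G⁻) holds.*

*(b) (G⁺) implies that $X$ is a rich Feller process.*

*(c) If $X$ is conservative and Feller, then (G⁺) holds.*

Proposition 7 gives equivalent forms of (G⁺), including a Liouville property for the adjoint of $A$. The next theorem needs neither (M) nor conservativeness.

**Theorem 2.** *Assume (U) and fix $\lambda>0$. Then $X$ is Feller if and only if there is $V\in C^\infty(\mathbb R^d)\cap C_\infty$ with $V>0$ and $AV\le\lambda V$ on $\mathbb R^d$.*

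The sufficiency of (G⁻) is classical, cf. [EK, Theorem 4.3.8], and the sufficiency in Theorem 2 is essentially contained in [C] and [GH]. To my knowledge, the criterion (G⁺) and the necessity statements are new for general Lévy-type operators. The necessity statements cannot be obtained by a core argument: §7 gives a conservative Feller solution satisfying (M) and (U) for which $C_c^\infty$ is not a core.

For the explicit test, assume $q(\cdot,0)=0$ and put
$$\rho(x)=\sup_{0\le t\le1}\operatorname{Re}q\Big(x,\frac{tx}{|x|^2}\Big)+\Big(\operatorname{Im}q\Big(x,\frac{x}{|x|^2}\Big)\Big)^+\le2\gamma(x).$$
This quantity involves only radial frequencies and does not penalise outward drift. Fix numbers $h_n\ge1$ and radii $r_1\ge1$, $r_{n+1}\ge4r_n$. Let $\Sigma_n=\{r_n\le|x|<r_{n+1}\}$. Consider
$$\sup_{\Sigma_n}\rho=O(h_n),\qquad \sup_n\sup_{|x|\ge r_{n+1}}\nu\big(x,\{y:|x+y|<2r_n\}\big)<\infty,\tag{In}$$
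$$\sup_{\Sigma_n}\gamma=O(h_n),\qquad \sup_n\sup_{|x|<r_n}\nu\big(x,\{y:|x+y|>2r_n\}\big)<\infty.\tag{Out}$$

**Theorem 3.** *(a) Suppose $\sum_n1/h_n=\infty$, and let $A$ satisfy (M), (U) and $q(\cdot,0)=0$. Then (In) implies that $X$ is a rich Feller process, and (Out) implies that $X$ is conservative.*

*(b) Suppose $\sum_n1/h_n<\infty$. Then in every dimension there is an operator satisfying (M), (U), $q(\cdot,0)=0$, (In) and (Out), with $\gamma\le h_n$ on $\Sigma_n$, whose solution is conservative but not Feller.*

No monotonicity of $(h_n)$ is required.

**Corollary 4.** *Assume (M), (U) and $q(\cdot,0)=0$.*

*(i) If $\limsup_{|x|\to\infty}\rho(x)<\infty$, then $X$ is a rich Feller process.*

*(ii) Suppose that $\nu(x,\{|y|\ge|x|/2\})$ is bounded and $\gamma(x)\le h(|x|)$ for large $|x|$, where $h\ge1$ is nondecreasing and $\int^\infty\frac{dr}{r\,h(r)}=\infty$. Then $X$ is a conservative rich Feller process.*

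Kühn's theorem is the case of constant $h$ in (ii), because (G) implies the bound on $\nu$ [K1, Lemma 3.1]. One may now take, for example, $h(r)=\log r\,\log\log r$ for large $r$.

For a Lévy-driven SDE with symbol $-i\ell(x)\cdot\xi+\psi(\sigma(x)^T\xi)$, the hypothesis of (i) holds if
$$|\sigma(x)^Tx|\le C(1+|x|^2)\quad\text{and}\quad x\cdot\ell(x)\ge-C(1+|x|^2).$$
These inequalities allow $|\sigma|$ (for $d\ge2$) and $|\ell|$ to grow arbitrarily fast.

Under (M) we have $\nu(x,\{|x+y|<r\})\to0$ as $|x|\to\infty$, so radii satisfying the jump condition in (In) always exist. Thus every jump kernel allowed by (M) tolerates some unbounded growth of $\rho$, for instance $h_n=n$. However, no nondecreasing unbounded function $h$ works for all kernels: apply Theorem 3(b) with $h_n=n^2$ and radii such that $h(r_n)\ge n^2$.

## 2. Preliminaries

Fix a smooth nonincreasing $\theta:\mathbb R\to[0,1]$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. Put $\theta_r(x)=\theta(|x|/r)$.

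Let $\mathcal D=\mathbb R+C_c^\infty$, a dense subalgebra of $C(S)$. A *pregenerator* is a linear map $L:\mathcal D\to C(S)$ such that $Lu(x)\le0$ whenever $u$ attains its maximum at $x\in S$. In particular $L1=0$. The operators $\theta_RA$ are pregenerators, and under (M) so is $A$; in both cases the value at $\Delta$ is $0$. Let $\mathcal M_x(L)$ be the set of laws on $D([0,\infty),S)$ that solve the $(L,\mathcal D)$-martingale problem from $x\in S$.

We use the following standard facts.

**(F1)** Under (U), $(P_x)$ is a measurable strong Markov family, with $\Delta$ absorbing. Moreover, uniqueness holds for the stopped problems. That is, suppose that under a law $Q$ we have $X_0=x$ and the processes (2) are martingales for one radius $R'$. Then for $R<R'$ the pair $(\tau_R,X_{\cdot\wedge\tau_R})$ has the same law under $Q$ and $P_x$. See [GH, §§3–4] and [EK, §§4.4, 4.6].

**(F2)** Let $L$ be a pregenerator.

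- Each $\mathcal M_x(L)$ is nonempty, and its elements have no fixed discontinuities.
- Under a solution, if $\tau$ is a stopping time, the conditional law of $X_{\tau+\cdot}$ given $\mathcal F_\tau$ lies in $\mathcal M_{X_\tau}(L)$ a.s. on $\{\tau<\infty\}$.
- Suppose $L_n$ maps $\mathcal D$ to bounded Borel functions, $\|L_nu-Lu\|\to0$ for $u\in\mathcal D$, and $Q_n$ solves the $L_n$-martingale problem from $x_n\to x$. Then $(Q_n)$ is relatively compact and its limit points lie in $\mathcal M_x(L)$.

See [EK, Theorems 4.5.4 and 4.3.12, Lemma 4.5.1, Remark 4.5.2] and [GH, §3].

Under (M), letting $R\to\infty$ in (2) shows that minimal solutions belong to $\mathcal M_x(A)$. So well-posedness on $S$ implies (U). Well-posedness on $\mathbb R^d$ implies uniqueness for the stopped problems [EK, Theorem 4.6.1], and hence also (U).

Two consequences of the maximum principle will be used repeatedly. First, for $c\in C(S)$ with $c>0$ and $u\in\mathcal D$,
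$$(c-L)u\ge0\ \Longrightarrow\ u\ge0.\tag{3}$$
Second, let $\Phi:\mathbb R^k\to\mathbb R$ be smooth and concave, and let $u=(u_1,\dots,u_k)\in\mathcal D^k$. Then $\Phi(u)\in\mathcal D$, and the function $\Phi(u)-\nabla\Phi(u(x))\cdot u$ is maximal at $x$. Therefore
$$L\Phi(u)\le\sum_i\partial_i\Phi(u)\,Lu_i.\tag{4}$$
If also $\Phi(0)=0$, concavity gives $\nabla\Phi(t)\cdot t\le\Phi(t)$.

The next lemma is known from [GH, §4]. We include a short proof.

**Lemma 5.** *Assume (U). Then $X$ is Feller provided that*
$$\lim_{|x|\to\infty}P_x\Big(\inf_{s\le t}|X_s|<r\Big)=0\qquad\text{for all }r,t>0.\tag{H}$$

*Proof.* It suffices to treat a continuous $f$ supported in $\{|x|<r\}$. By (H), $T_tf$ vanishes at infinity. Put $F=f(X_t)\inf_{s\le t}\theta_R(X_s)$. The strong Markov property at $\tau_R$ gives
$$\sup_x|T_tf(x)-E_xF|\le\|f\|\sup_{|y|\ge R}P_y\Big(\inf_{s\le t}|X_s|<r\Big)\xrightarrow[R\to\infty]{}0 .$$
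Since $F=0$ on $\{\tau_{2R}\le t\}$, (F1) gives $E_xF=E_QF$ for every $Q\in\mathcal M_x(\theta_{3R}A)$. The functional $F$ is bounded, and it is continuous at every path that is continuous at $t$. By (F2), $x\mapsto E_xF$ is continuous. Hence so is $T_tf$. ∎

## 3. Approximation by smooth supersolutions

The following duality replaces regularity theory. It is in the spirit of the convex duality of Fleming and Vermes [FV]. Costantini and Kurtz [CK] studied extremal resolvents like $w$ below by viscosity methods. Our proof combines Perron's method with the kernel construction behind [EK, Theorem 4.5.4].

**Proposition 6.** *Let $L$ be a pregenerator, and let $c,f\in C(S)$ with $c>0$. Put*
$$w(x)=\sup_{Q\in\mathcal M_x(L)}E_Q\int_0^\infty e^{-\int_0^tc(X_s)ds}f(X_t)\,dt,\qquad\mathcal U=\{u\in\mathcal D:(c-L)u\ge f\}.$$
*Then $w=\inf_{u\in\mathcal U}u$ pointwise; in particular $w$ is upper semicontinuous. If $K\subset S$ is compact and $W\in C(K)$ satisfies $W>w$ on $K$, then some $u\in\mathcal U$ satisfies $u<W$ on $K$.*

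*Proof.* Let $v=\inf_{u\in\mathcal U}u$. Large constants belong to $\mathcal U$, and Dynkin's formula gives $v\ge w$. So $v$ is bounded and upper semicontinuous.

*Step 1: soft minima.* For $u_1,\dots,u_k\in\mathcal D$ and $\eta>0$ put
$$m=-\eta\log\Big(\frac1k\sum_ie^{-u_i/\eta}\Big).$$
Then $\min_iu_i\le m\le\min_iu_i+\eta\log k$. We have $m=\Phi(u_1,\dots,u_k)$, where $\Phi$ is smooth and concave, $\Phi(0)=0$, and $\nabla\Phi$ is a probability vector. By (4), for every function $a\ge0$,
$$(a-L)m\ge\min_i\,(a-L)u_i.\tag{5}$$
Thus $\mathcal U$ is closed under soft minima.

If $W\in C(K)$ and $W>v$ on $K$, compactness gives $u_1,\dots,u_k\in\mathcal U$ with $\min_iu_i<W$ on $K$. For small $\eta$ we get $m<W$ on $K$. This proves the last assertion with $v$ in place of $w$. It remains to show $v\le w$.

*Step 2: a comparison.* For $n\in\mathbb N$ put $D_n=n+c-L$. We claim that
$$\varphi\in\mathcal D,\quad D_n\varphi\ge f+nv\quad\Longrightarrow\quad\varphi\ge v.\tag{6}$$
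After adding an arbitrarily small constant to $\varphi$, we may assume $D_n\varphi>f+nv$. Step 1, applied to $W=(D_n\varphi-f)/n$ on $S$, gives $u\in\mathcal U$ with $D_n\varphi\ge f+nu$. Also $D_nu\ge f+nu$. By (5), the soft minimum $m$ of $\varphi$ and $u$ satisfies
$$D_nm\ge f+nu\ge f+nm-n\eta\log2 .$$
Hence $m+n\eta\log2/\min c\in\mathcal U$, and so $v\le\varphi+\eta(1+n/\min c)\log2$. Letting $\eta\to0$ proves (6).

*Step 3: kernels.* Let $\Gamma_n(x)$ be the set of finite positive measures $k$ on $S$ with
$$k(D_n\varphi)=n\varphi(x)\qquad\text{for all }\varphi\in\mathcal D.$$
Taking $\varphi=1$ gives $k(c)=n(1-k(1))$, so these are subprobability measures.

For $g\in C(S)$ put $p(g)=\inf\{n\varphi(x):\varphi\in\mathcal D,\ D_n\varphi\ge g\}$. By (3), $p$ is finite. It is sublinear, $p(g)\le0$ for $g\le0$, and $p(\pm D_n\varphi)\le\pm n\varphi(x)$. Hence every linear functional dominated by $p$ belongs to $\Gamma_n(x)$.

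Choose continuous $g_j\downarrow f+nv$. By the Hahn–Banach theorem and (6), there is $k^j\in\Gamma_n(x)$ with $k^j(g_j)=p(g_j)\ge nv(x)$. Then $k^j(g_i)\ge nv(x)$ for $j\ge i$. A weak limit point $k\in\Gamma_n(x)$ therefore satisfies $k(g_i)\ge nv(x)$ for all $i$, and so $k(f+nv)\ge nv(x)$.

The graph of $\Gamma_n$ is compact and $k\mapsto k(f+nv)$ is upper semicontinuous. Hence a maximiser over $\Gamma_n(x)$ can be chosen as a Borel function of $x$ [BS, Proposition 7.33]. We obtain a sub-Markov kernel $k_n$ with
$$n(k_n\varphi-\varphi)=k_n(L-c)\varphi\quad(\varphi\in\mathcal D),\qquad n(v-k_nv)\le k_nf.\tag{7}$$

*Step 4: passage to the limit.* Put
$$L_n\varphi(x)=n\int\big(\varphi(y)-\varphi(x)\big)k_n(x,dy),\qquad c_n=k_nc=n(1-k_n1).$$
Then $L_n-c_n=n(k_n-I)$. By (7), $k_n\varphi\to\varphi$ uniformly for $\varphi\in\mathcal D$, and by density for all $\varphi\in C(S)$. Consequently $c_n\to c$, $k_nf\to f$ and $L_n\varphi\to L\varphi$ for $\varphi\in\mathcal D$, all uniformly.

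Let $Q_n$ be the law of the jump process with bounded generator $L_n$ started at $x$. By (7), $(c_n-L_n)v\le k_nf$. Dynkin's formula for this process applies to the bounded Borel function $v$. For large $n$ it gives
$$v(x)\le E_{Q_n}\int_0^\infty e^{-\int_0^tc_n(X_s)ds}\,k_nf(X_t)\,dt .$$
These path functionals converge uniformly to the one defining $w$, which is bounded and continuous on $D([0,\infty),S)$. By (F2), a subsequence of $(Q_n)$ converges to an element of $\mathcal M_x(L)$. Hence $v(x)\le w(x)$. ∎

## 4. Proof of Theorem 1

In this section (M) holds. Fix a smooth, concave, nondecreasing $\Phi:\mathbb R\to\mathbb R$ with $\Phi(s)=s$ for $s\le\frac12$ and $\Phi(s)=1$ for $s\ge2$. If $u\in\mathcal D$, $u\ge0$ and $Au\le\lambda u$ with $\lambda>0$, then (4) gives
$$0\le\Phi(u)\le1,\qquad A\Phi(u)\le\lambda u\,\Phi'(u)\le\lambda\Phi(u)\le\lambda.\tag{8}$$

**Proposition 7.** *Assume (M), but not necessarily (U). The following are equivalent.*

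1. *For all $r>0$ and $\varepsilon\in(0,1)$ there is $\chi\in C_c^\infty$ with $\chi=1$ on $B_r$, $-\varepsilon\le\chi\le1$ and $A\chi\le\varepsilon$.*
2. *(G⁺) holds.*
3. *The only finite positive measure $\mu$ on $\mathbb R^d$ with $\int Au\,d\mu=\int u\,d\mu$ for all $u\in C_c^\infty$ is $\mu=0$.*
4. *The only element of $\mathcal M_\Delta(A)$ is the law of the constant path.*

*Proof.* The implication 1⇒2 is clear.

2⇒3. By dominated convergence,
$$\mu(\mathbb R^d)=\lim_n\int\chi_n\,d\mu\le\lim_n\int(A\chi_n)^+d\mu=0.$$

3⇒4. Given $Q\in\mathcal M_\Delta(A)$, let $\mu$ be the restriction to $\mathbb R^d$ of $\int_0^\infty e^{-t}Q(X_t\in\cdot)\,dt$. Dynkin's formula gives $\int(u-Au)\,d\mu=u(\Delta)=0$ for $u\in C_c^\infty$. So $\mu=0$, and $X\equiv\Delta$ a.s. by right-continuity.

4⇒1. Apply Proposition 6 with $L=A$, $c=\lambda=\varepsilon/2$ and $f=2|(\lambda-A)\theta_r|\in C_\infty$. By condition 4, $w(\Delta)=0$. So there is $u\in\mathcal U$ with $a:=u(\Delta)<\varepsilon/2$. By (3), $u\ge2\theta_r\ge0$. Also $Au\le\lambda u$. Since $u=a$ outside a compact set and $\Phi(a)=a$, the function
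$$\chi=\frac{\Phi(u)-a}{1-a}$$
belongs to $C_c^\infty$. By (8) it has the required properties. ∎

Now assume (U). If $X$ is conservative, then (F1) gives
$$\mathcal M_x(A)=\{P_x\}\qquad\text{for all }x\in\mathbb R^d.\tag{9}$$

**Proof of (a).** If (G⁻) holds, then
$$P_x(t<\zeta)\ge E_x\chi_n(X_t)\ge\chi_n(x)-E_x\int_0^t(A\chi_n)^-(X_s)\,ds\longrightarrow1 .$$

Conversely, let $X$ be conservative, and fix $r>0$ and $\varepsilon\in(0,\frac12)$. Apply Proposition 6 with $L=A$, $c=\varepsilon$ and
$$f_R(x)=2\varepsilon\min\{(|x|-R)^+,1\}.$$
By (9), the corresponding functions $w_R$ decrease to $0$ on $\mathbb R^d$ as $R\to\infty$. They are upper semicontinuous, so Dini's theorem gives $w_R<\varepsilon$ on $B_r$ for some $R$.

Hence there is $u\in\mathcal D$ with $(\varepsilon-A)u\ge f_R$ on $S$ and $u<\varepsilon$ on $B_r$. We have $u\ge0$ by (3), and evaluation at $\Delta$ gives $u(\Delta)\ge2$. Thus $\chi=1-\Phi(u)$ lies in $C_c^\infty$. By (8), $0\le\chi\le1$ and $A\chi\ge-\varepsilon$. Also $\chi\ge1-\varepsilon$ on $B_r$. Letting $r\to\infty$ and $\varepsilon\to0$ gives (G⁻).

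**Proof of (b).** Let $|x_n|\to\infty$. By (F2) and Proposition 7, $P_{x_n}$ converges weakly to the law of the constant path $\Delta$. Skorokhod convergence to a constant path is locally uniform, so (H) holds. By Lemma 5, $X$ is Feller, and by (M) it is rich.

**Proof of (c).** We verify condition 4 of Proposition 7. Let $Q\in\mathcal M_\Delta(A)$ and $\sigma=\inf\{t:X_t\ne\Delta\}$. Since $Au(\Delta)=0$, optional stopping gives $E_Qu(X_{t\wedge\sigma})=0$ for all $u\in C_c^\infty$. So $X_\sigma=\Delta$ a.s. on $\{\sigma<\infty\}$.

By (F2) and (9), if the path is in $\mathbb R^d$ at a rational time, it a.s. stays there afterwards. By right-continuity, a.s. $X_t\in\mathbb R^d$ for all $t>\sigma$.

Take $f\in C_\infty$ strictly positive on $\mathbb R^d$. Conditioning at $\sigma+s$ with $s>0$ gives
$$E_Q\big[f(X_{\sigma+s+1});\sigma<\infty\big]=E_Q\big[T_1f(X_{\sigma+s});\sigma<\infty\big].$$
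As $s\downarrow0$ we have $X_{\sigma+s}\to\Delta$, so the right side tends to $0$ because $T_1f\in C_\infty$. The left side tends to $E_Q[f(X_{\sigma+1});\sigma<\infty]$, and $f(X_{\sigma+1})>0$ on $\{\sigma<\infty\}$. Hence $\sigma=\infty$ a.s. ∎

## 5. Proof of Theorem 2

**Sufficiency.** Put $V_n=\theta_nV\in C_c^\infty$. For $n\ge2R$ we have $|V-V_n|\le\|V-V_n\|(1-\theta_R)$, and both sides vanish on $B_R$. The maximum principle gives
$$|A(V-V_n)|\le\|V-V_n\|\,|A\theta_R|\qquad\text{on }B_R.$$
Since $\|V-V_n\|\to0$, the process (2) is a martingale for $u=V$ as well. Hence $e^{-\lambda(t\wedge\tau_R)}V(X_{t\wedge\tau_R})$ is a nonnegative supermartingale. Applying the maximal inequality and letting $R\to\infty$, we get
$$P_x\Big(\inf_{s\le t}|X_s|<r\Big)\le\frac{e^{\lambda t}\,V(x)}{\min_{B_r}V}.$$
So (H) holds and Lemma 5 applies.

**Necessity.** Let $X$ be Feller. Fix $f\in C_\infty$ with $0<f\le1$ on $\mathbb R^d$, and put
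$$G=\int_0^\infty e^{-\lambda t}T_tf\,dt\in C_\infty.$$

*Step 1: supersolutions on balls.* We show that for all $R,\delta>0$ there is $v\in\mathcal D$ with
$$0\le v\le G+2\delta\ \text{ on }S,\qquad(\lambda-A)v\ge f\ \text{ on }B_R.\tag{10}$$
Put
$$L=\theta_{5R}A,\qquad\Psi=\lambda^{-1}\theta_{2R}+\delta,\qquad c=\lambda+\delta^{-1}\|L\Psi\|(1-\theta_R).$$
On $B_{2R}$ the function $\Psi$ is maximal, so $(c-L)\Psi\ge1$ there. Off $B_{2R}$ we have $\theta_R=0$ and $c\Psi\ge\|L\Psi\|$. Therefore $(c-L)\Psi\ge\theta_Rf$ on $S$.

Let $x\in S$ and $Q\in\mathcal M_x(L)$. Split
$$E_Q\int_0^\infty e^{-\int_0^tc(X_s)ds}\,(\theta_Rf)(X_t)\,dt$$
at the time $\tau=\tau_{4R}$. The part before $\tau$ is at most $G(x)$, by (F1) and because $c\ge\lambda$. By Dynkin's formula for $\Psi$, the part after $\tau$ is at most $E_Q[\Psi(X_\tau);\tau<\infty]\le\delta$.

Proposition 6 now gives $v\in\mathcal D$ with $(c-L)v\ge\theta_Rf$ and $v<G+2\delta$. By (3), $v\ge0$. On $B_R$ we have $c=\lambda$, $L=A$ and $\theta_R=1$. This proves (10).

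*Step 2: a uniform lower bound.* Given $r>0$, choose $\varepsilon_r>0$ with $\varepsilon_r(\lambda-A)\theta_r\le f$ on $B_{2r}$. Let $v$ satisfy (10) with $R\ge2r$. If $\varepsilon_r\theta_r-v$ had a positive maximum, it would be attained at a point of $B_{2r}$. At that point $(\lambda-A)(\varepsilon_r\theta_r-v)>0$, which contradicts (10). Hence
$$v\ge\varepsilon_r\quad\text{on }B_r.\tag{11}$$

*Step 3: gluing.* We use a regularised minimum, as in Richberg's smoothing of plurisubharmonic functions [D, §I.5.E]. The function
$$H=\inf_{n\ge1}\,(nG+3/n)$$
is bounded and tends to $0$ at infinity. Choose $R_n\ge n$ with $H<1/n$ outside $B_{R_n}$. Let $v_n$ satisfy (10) with $R=R_n$ and $2\delta=n^{-2}$. On an auxiliary probability space, let $Z_n$ be independent random variables, where $Z_n$ has a smooth density supported in $[1/n,2/n]$. Define
$$V(x)=\mathbb E\,\inf_{n\ge1}\big(nv_n(x)+Z_n\big),\qquad x\in\mathbb R^d.$$

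By (10), the infimum is at most $H(x)$. By (11), $nv_n\ge n\varepsilon_r$ on $B_r$ for $n\ge2r$. So there is a deterministic $N=N(r)$ such that on $B_r$ the infimum is attained, and only at indices $n\le N$.

Hence on $B_r$ we have $V=M(v_1,2v_2,\dots,Nv_N)$, where $M(t)=\mathbb E\min_{n\le N}(t_n+Z_n)$. The function $M$ is smooth, being the convolution of a continuous function with a smooth compactly supported density. Moreover $V\ge1/N$ on $B_r$. Thus $V$ is smooth and strictly positive. Since $V\le H$, we have $V\in C_\infty$.

Fix $x\in\mathbb R^d$. Let $J$ be the least index attaining the infimum at $x$, and let $p_n=\mathbb P(J=n)$. Only finitely many $p_n$ are nonzero. If $p_n>0$, then $1/n\le H(x)$, so $x\in B_{R_n}$ and $Av_n(x)\le\lambda v_n(x)$. The function
$$U=\sum_np_n\,n\,v_n+\mathbb EZ_J\in\mathcal D$$
satisfies $V\le U$ on $S$, with equality at $x$. By the maximum principle,
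$$AV(x)\le AU(x)=\sum_np_n\,n\,Av_n(x)\le\lambda\sum_np_n\,n\,v_n(x)\le\lambda U(x)=\lambda V(x).\qquad∎$$

## 6. The series test

In this section $q(\cdot,0)=0$. Formula (1) and the maximum principle then apply to all bounded $C^2$ functions on $\mathbb R^d$.

**Lemma 8.** *There is a constant $C$, depending only on $\theta$, such that for all $x\ne0$ and $r>0$,*
$$A\theta_r(x)\le C\rho(x),\qquad\nu\big(x,\{y:|x+y|<|x|/2\}\big)\le28\,\rho(x).$$

*Proof.* Let $m$ be the image of $\nu(x,\cdot)$ under $y\mapsto s=y\cdot x/|x|^2$, restricted to $s\neq0$. Write the one-dimensional exponent $p(t)=q(x,tx/|x|^2)$ as
$$p(t)=-i\beta t+\tfrac a2t^2+\int(1-e^{its}+it\sin s)\,m(ds).$$
Then $\operatorname{Im}p(1)=-\beta$. Since $1-\frac{\sin s}s\ge\frac17(s^2\wedge1)$,
$$a+\int(s^2\wedge1)\,m(ds)\le7\int_0^1\operatorname{Re}p(t)\,dt\le7\rho(x).\tag{12}$$
We have $|x+y|\ge|x|(1+s)$. So $|x+y|<|x|/2$ forces $s<-\frac12$, and the second assertion follows from (12).

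Put $\kappa=\min\{|x|/r,2\}$ and $\phi(s)=\theta(\kappa(1+s))$. Since $|x+y|/r\ge\kappa(1+s)$, we have $\theta_r(x+y)\le\phi(y\cdot x/|x|^2)$, with equality at $y=0$. By the maximum principle,
$$A\theta_r(x)\le\beta\phi'(0)+\tfrac a2\phi''(0)+\int\big(\phi(s)-\phi(0)-\phi'(0)\sin s\big)\,m(ds).$$
The $C_b^2$-norm of $\phi$ is bounded in terms of $\theta$ alone. Since $\phi'(0)\le0$, the first term is at most a constant times $(\operatorname{Im}p(1))^+$. The other two terms are bounded using (12). ∎

**Proof of Theorem 3(a).** For each $N$ choose $N'\ge N$ with $s_N=\sum_{n=N}^{N'}1/h_n\ge1$. Put $a_n=1/(s_Nh_n)$ for $N\le n\le N'$, and $a_n=0$ otherwise. Then $\sum a_n=1$ and $a_nh_n\le1$. Below, $K$ denotes constants independent of $n$, $N$ and $x$.

Assume (In). Then:

- for $|x|<r_n$, the maximum principle gives $A\theta_{r_n}(x)\le0$;
- for $x\in\Sigma_n$, Lemma 8 gives $A\theta_{r_n}(x)\le Kh_n$;
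- for $|x|\ge r_{n+1}$, we have $A\theta_{r_n}(x)\le\nu(x,\{|x+y|<2r_n\})\le K$.

Each $x$ lies in at most one shell. So $\chi_N=\sum_na_n\theta_{r_n}$ satisfies $A\chi_N\le2K$ everywhere. On $B_{r_N}$ we have $\chi_N=1$ and $A\chi_N\le0$. Thus (G⁺) holds, and Theorem 1(b) applies.

Assume (Out). The standard growth bound for negative definite functions [BSW, Proposition 2.17] gives
$$|q(x,\xi)|\le2\gamma(x)\big(1+|x|^2|\xi|^2\big).$$
Then:

- for $|x|<r_n$, we have $A\theta_{2r_n}(x)\ge-\nu(x,\{|x+y|>2r_n\})\ge-K$;
- for $r_n\le|x|<4r_n$, the point $x$ lies in $\Sigma_n$, and $|A\theta_{2r_n}(x)|\le\int|q(x,\xi/(2r_n))|\,|\hat\theta_1(\xi)|\,d\xi\le Kh_n$;
- for $|x|\ge4r_n$, the maximum principle gives $A\theta_{2r_n}(x)\ge0$.

So $\tilde\chi_N=\sum_na_n\theta_{2r_n}$ satisfies $A\tilde\chi_N\ge-2K$. For fixed $x$ and large $N$,
$$A\tilde\chi_N(x)\ge-\nu\big(x,\{|x+y|>2r_N\}\big)\longrightarrow0.$$
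Thus (G⁻) holds, and Theorem 1(a) applies. ∎

**Proof of Theorem 3(b).** Let $z_n=3r_ne_1$ and $\phi_n(x)=(1-|x-z_n|)^+$. Then $\{\phi_n>0\}\subset\Sigma_n$. Define
$$Au(x)=\sum_{n\ge2}\frac{h_n}2\,\phi_n(x)\big(u(z_{n-1})-u(x)\big).$$
This operator maps $C_c^\infty$ into $C_c$, and $\gamma\le h_n$ on $\Sigma_n$. Every jump decreases $|x|$, and a jump from $\{|x|\ge r_{n+1}\}$ lands in $\{|x|\ge3r_n\}$. So both jump suprema in (In) and (Out) are zero.

The operator is of pure jump type with locally bounded rates, so (U) holds. Every path makes finitely many jumps, so $X$ is conservative.

Started at $z_n$, the process visits $z_{n-1},\dots,z_1$ and is absorbed at $z_1$. The mean absorption time is at most $T=\sum_k2/h_k<\infty$. By Markov's inequality, $P_{z_n}(X_{2T}=z_1)\ge\frac12$ for all $n$. Since $|z_n|\to\infty$, the process is not Feller. ∎

**Proof of Corollary 4.** Take $r_n=4^nr_0$, where $r_0\ge1$ is so large that the assumed bounds hold for $|x|\ge r_0$. If $|x|\ge r_{n+1}$ and $|x+y|<2r_n$, then $|x+y|<|x|/2$, and hence $|y|>|x|/2$.

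(i) Lemma 8 gives (In) with $h_n=1$.

(ii) Take $h_n=h(r_{n+1})$. Comparison with the integral gives $\sum1/h_n=\infty$, and (In) holds. For (Out), let $|x|<r_n$. If $|x|\ge r_0$, then $|x+y|>2r_n$ implies $|y|>|x|$, so the assumed bound on $\nu$ applies. If $|x|<r_0$, then
$$\nu\big(x,\{|x+y|>2r_n\}\big)\le-A\theta_{r_0}(x)\le\|A\theta_{r_0}\|.$$
Now apply Theorem 3(a). ∎

## 7. The test functions need not be a core

Let $d=1$ and $a(x)=\sum_{n\ge1}4^n\big(1-4\big||x|-n\big|\big)^+$. Define
$$Au(x)=a(x)\Big[u(x-\operatorname{sgn}x)+u\big(|x|+\tfrac12\big)-2u(x)\Big].$$
Then $A(C_c^\infty)\subset C_c$, and (U) holds because the jump rates are locally bounded.

Whenever $a(x)>0$, the point $|x|+\frac12$ is absorbing. So each jump is, with equal probability, a unit step towards the origin or a jump to an absorbing point. Every path makes finitely many jumps, so $X$ is conservative. The probability of ever entering $(-r,r)$ from $x$ is at most $2^{r-|x|}$. By Lemma 5, $X$ is Feller.

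Put $m_1=1$ and $m_{n+1}=4^{-n-1}(1+2\cdot4^n)m_n$. Since $m_{n+1}/m_n\to\frac12$, the signed measure $\mu=\sum_{n\ge1}m_n(\delta_n-\delta_{-n})$ is finite and nonzero. For $u\in C_c^\infty$ let $F(n)=u(n)-u(-n)$, so that $F(0)=0$. Then
$$\int(u-Au)\,d\mu=\sum_{n\ge1}m_n\big[(1+2\cdot4^n)F(n)-4^nF(n-1)\big]=0 .$$
Hence $(1-A)C_c^\infty$ is not dense in $C_\infty$, and $C_c^\infty$ is not a core for the generator. The example also shows that "positive" cannot be replaced by "signed" in condition 3 of Proposition 7.
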